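# The complete Eberlein splitting and the spectral type of Pisot inflation tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider primitive aperiodic inflation tilings of $\mathbb R^d$ with the Meyer property. For every such tiling, we split the Dirac comb of each tile type into three Eberlein-orthogonal Dirac combs with finitely many weights. They carry the pure point, the singular continuous and the absolutely continuous diffraction. The weights are given by an orthogonal projection in a finite-dimensional space attached to the overlap graph. This gives necessary and sufficient conditions for the presence of each continuous spectral type, and an algorithm that decides them for polyhedral tiles. We also show that a three-term splitting can fail for ergodic subsets of $\mathbb Z$, which answers a question of Aujogue.

## 1. Introduction

### 1.1 Previous results

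For translation-bounded measures $\xi,\xi'$ on $\mathbb R^d$ and a van Hove sequence $(A_n)$, put
$$[\xi,\xi']=\lim_{n\to\infty}\frac{\widetilde{\xi|_{A_n}}*\xi'|_{A_n}}{\operatorname{vol}A_n}$$
whenever the vague limit exists. For symmetric $A_n$, this is the Eberlein convolution $\widetilde\xi\circledast\xi'$. The *diffraction* of $\xi$ is the Fourier transform of $[\xi,\xi]$. We abbreviate the three Lebesgue types by pp, sc and ac.

Baake and Strungaru [BS, Thm. 5.1], building on [BG], treat primitive aperiodic inflations of the line whose multiplier is a Pisot–Vijayaraghavan (PV) unit. They write the Dirac comb of each tile type as $\omega_i+\nu_i$. Here $\omega_i$ is a multiple of the comb of a model set, $\nu_i$ has continuous diffraction, and $[\omega_i,\nu_j]=0$. They leave higher dimensions, and the further splitting into the two continuous types, as tasks for the future. The best related results I know are the following.

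* Aujogue [Au] proves that a two-term splitting exists almost surely in every ergodic system of translation-bounded measures. He leaves open whether a three-term splitting exists.
* Strungaru [S1] obtains a three-term decomposition of the *autocorrelation* for measures with Meyer set support. This does not split the measure itself.
* Strungaru [S2] and Lenz and Strungaru [LS] prove orthogonality for measures of different spectral types. This applies to a splitting once its terms have been constructed.
* The overlap algorithm [So1, LMS, AL] decides whether the spectrum is pure point.
* For constant-length substitutions, the continuous spectrum is described by Queffélec [Q] and Bartlett [Bt]. For general inflations, Lyapunov exponents give sufficient conditions for the absence of ac spectrum; see [BGM] and the 2026 survey [B+].

### 1.2 Setting

Let $T_1,\dots,T_N\subset\mathbb R^d$ be nonempty compact sets, each the closure of its interior. The *tile* $(i,u)$ has support $T_i+u$. Let $Q$ be an expanding linear map, put $q=|\det Q|$, and suppose that
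$$QT_j=\bigcup_i\bigcup_{a\in D_{ij}}(T_i+a),$$
with finite sets $D_{ij}$ and disjoint interiors. The inflation is $\Phi(j,u)=\{(i,Qu+a):1\le i\le N,\ a\in D_{ij}\}$. Its hull $X$ consists of the tilings whose finite patches all occur, up to translation, in some $\Phi^n(j,0)$. For $x\in X$, put
$$\Lambda_i(x)=\{u:(i,u)\in x\},\qquad \Lambda(x)=\bigcup_i\Lambda_i(x).$$

**Standing assumptions.** The inflation is primitive and has finite local complexity. No tiling in $X$ has a nonzero period. The set $\Theta=\Lambda(x)-\Lambda(x)$ is uniformly discrete (the Meyer property).

The Meyer property holds, for example, whenever $Q$ is multiplication by a PV number, unit or not [LeS].

The set of *return vectors* is $\Xi=\bigcup_i(\Lambda_i(x)-\Lambda_i(x))$, and we put $\Xi^*=\Xi\setminus\{0\}$. The sets $\Theta$ and $\Xi$ do not depend on $x$, and $Q\Xi\subset\Xi$. We use the following standard facts.

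* **(F1)** $X$ is a compact metric space, in which tilings are close if they agree on a large ball after a small translation. The translation action is minimal and has a unique invariant probability measure $\mu$. Tile boundaries are Lebesgue null [So1, LMS, P].
* **(F2)** $\Phi$ is a homeomorphism of $X$ [So2], and $\Phi(x+t)=\Phi x+Qt$.
* **(F3)** Every measurable eigenfunction agrees almost everywhere with a continuous one [So3].
* **(F4)** The maximal equicontinuous factor is a map $\pi:X\to Z$ onto a compact metrisable abelian group, with $\pi(x+t)=\pi(x)+\iota(t)$ for a homomorphism $\iota$ with dense range. Write $x\sim y$ if $\pi(x)=\pi(y)$. This holds exactly when all continuous eigenfunctions agree at $x$ and $y$. It is also equivalent to regional proximality: there are $x',y'$ arbitrarily close to $x,y$, and $t\in\mathbb R^d$, with $x'+t$ and $y'+t$ arbitrarily close [Aus].
* **(F5)** Each $k$-fold sum $\Theta_k=\Theta+\dots+\Theta$ is uniformly discrete and is contained in a model set [Mo].

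Let $U_tf(x)=f(x+t)$ on $L^2(\mu)$. Let $P_{\rm pp},P_{\rm sc},P_{\rm ac}$ be the projections onto the three spectral subspaces of this representation.

### 1.3 Results

An *overlap* is a pair of tiles with intersecting interiors, taken up to simultaneous translation. The *children* of an overlap are the overlaps between the inflations of its two tiles. Let $\mathcal O$ be the finite directed graph whose vertices are the overlaps between $x$ and $x+z$, for $z\in\Xi$, with edges leading to the children.

Let $C_0,\dots,C_s$ be the *sinks* of $\mathcal O$, meaning its strongly connected components with no outgoing edge. We let $C_0$ be the set of *coincidences*, the pairs of equal tiles. For $z\in\Xi$, define
$$p_c(z)=\lim_{n\to\infty}\mu\{x:\text{the overlap of }(x,x+Q^nz)\text{ at the origin lies in }C_c\}.$$
The sequence is nondecreasing, so the limit exists. Put
$$p(z)=(p_0(z),\dots,p_s(z)),\qquad V=\operatorname{span}\{p(z):z\in\Xi^*\}\subset\mathbb R^{s+1}.$$

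Almost every fibre of $\pi$ has the same finite cardinality $r$, the coincidence rank. We shall see that, for almost every $x$ and every $y\sim x$, all overlaps of $(x,y)$ lie in a single sink $C_c$. We call $c$ the *type* of $(x,y)$. The number of $y\sim x$ of type $c$ is almost surely a constant $r_c\ge1$, with $r_0=1$ and $\sum_c r_c=r$.

Let $b$ be the orthogonal projection of $e_0=(1,0,\dots,0)$ onto $V$ for the inner product $\sum_c a_ca'_c/r_c$. Define
$$\kappa^{\rm pp}_c=\frac1r,\qquad \kappa^{\rm sc}_c=\frac{b_c}{r_c}-\frac1r,\qquad \kappa^{\rm ac}_c=\delta_{c,0}-\frac{b_c}{r_c}.\tag{1}$$
Finally, fix a list $c(1),\dots,c(r)$ in which each $c$ occurs $r_c$ times and $c(1)=0$.

**Theorem 1 (complete splitting).** *For every $x\in X$ there are tilings $y_1=x,y_2,\dots,y_r\in X$, no two of which share a tile, such that the measures*
$$\omega_i^\alpha=\sum_{a=1}^r\kappa^\alpha_{c(a)}\,\delta_{\Lambda_i(y_a)},\qquad \alpha\in\{\mathrm{pp},\mathrm{sc},\mathrm{ac}\},$$
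*have the following properties along every van Hove sequence.*

*(a) They are supported in a Meyer set, and $\delta_{\Lambda_i(x)}=\omega_i^{\rm pp}+\omega_i^{\rm sc}+\omega_i^{\rm ac}$.*

*(b) All $[\omega_i^\alpha,\omega_j^\beta]$ exist, and they vanish for $\alpha\ne\beta$. With $\gamma_{ij}=[\delta_{\Lambda_i(x)},\delta_{\Lambda_j(x)}]$, the Fourier transform of $[\omega_i^\alpha,\omega_j^\alpha]$ is the $\alpha$-part of $\widehat{\gamma_{ij}}$.*

*(c) One has $[\omega_i^\alpha,\omega_i^\alpha](\{0\})=\kappa_0^\alpha\operatorname{dens}\Lambda_i(x)$. The number $r\kappa_0^\alpha$ is an integer, and it is positive exactly when $P_\alpha\neq0$.*

*(d) Off a set of density zero, $\omega_i^{\rm pp}$ is $1/r$ times the Dirac comb of a regular model set. One cut and project scheme serves for all $i$.*

*(e) Any other splitting of $\delta_{\Lambda_i(x)}$ into translation-bounded measures with pp, sc and ac diffraction differs from this one by measures with zero autocorrelation.*

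Taking $\omega_i=\omega_i^{\rm pp}$ and $\nu_i=\omega_i^{\rm sc}+\omega_i^{\rm ac}$ gives the two-term decomposition of [BS] in every dimension, without the unit assumption.

**Theorem 2 (spectral type).**

*(a) For $f\in L^2(\mu)$, one has $P_\alpha f(x)=\sum_{y\sim x}\kappa^\alpha_{\operatorname{type}(x,y)}f(y)$ almost everywhere.*

*(b) There is ac spectrum if and only if $e_0\notin V$. There is sc spectrum if and only if $\dim V\ge2$.*

*(c) A function $f\in L^2(\mu)$ has an absolutely continuous spectral measure if and only if $\langle U_tf,f\rangle\to0$ as $|t|\to\infty$.*

*(d) Suppose that $Q$ and the $D_{ij}$ have algebraic entries, and that the $T_i$ are finite unions of polytopes with algebraic vertices. Then $V$, the $r_c$ and the weights (1) can be computed exactly by a terminating algorithm.*

Part (d) applies to the self-similar tiling flow of every primitive aperiodic substitution with a PV multiplier. By Theorem 1(c), the criteria in (b) also hold for the diffraction of each single set $\Lambda_i(x)$.

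Unlike the two-term splitting, the three-term splitting does not follow from ergodicity.

**Proposition 3.** *There is a stationary ergodic random set $\Lambda\subset\mathbb Z$ such that, almost surely, $\delta_\Lambda$ is not a sum of three translation-bounded measures on $\mathbb R$ with pp, sc and ac diffraction along $([-n,n])_n$.*

**Origin of the ideas.** Finiteness of the fibres is due to Barge and Kellendonk [BK]; see [Ba] for the role of stable equivalence. We also use Hopf's ergodicity argument and Dworkin's link between dynamics and diffraction. Testing Fourier decay along powers of a PV number goes back to Erdős, and was used for inflations in [So1, BGä]. Brémont [Br] proved an analogue of Theorem 2(c) for self-similar measures, and for constant length it is close to the theory in [Q]. The main new steps are Lemma 8 and Proposition 9. They identify the singular projection as the unit of a finite-dimensional algebra.

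## 2. Fibres and types

By unique ergodicity, $\Phi$ preserves $\mu$. The maps $\Phi^{\pm1}$ preserve $\sim$, since composition with $\Phi$ permutes the continuous eigenfunctions. If $f\in L^2(\mu)$ is $\Phi$-invariant, then
$$\|U_tf-f\|=\|U_{Q^{-n}t}f-f\|\longrightarrow0.\tag{2}$$
So $f$ is translation invariant, and hence $\Phi$ is ergodic. We write $B_\rho$ for the closed ball of radius $\rho$ about $0$.

**Lemma 4** (compare [BK]). *If $x\sim y$, then $\Lambda(x)-\Lambda(y)\subset\Theta_2$. Haar-almost every fibre of $\pi$ has the same finite cardinality $r$, and*
$$\mu=\int_Z\frac1r\sum_{x\in\pi^{-1}(\zeta)}\delta_x\,d\zeta .$$

*Proof.* Let $u\in\Lambda(x)$, $v\in\Lambda(y)$ and $\varepsilon>0$. By (F4), there are tilings $x',y'$ and points $u',u''\in\Lambda(x')$, $v',v''\in\Lambda(y')$ such that $|u-u'|$, $|v-v'|$ and $|u''-v''|$ are less than $\varepsilon$. So $u-v$ is within $3\varepsilon$ of $(u'-u'')+(v''-v')\in\Theta_2$. Since $\Theta_2$ is closed, $u-v\in\Theta_2$.

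Consequently, the tilings in one fibre show at most $C$ different patches on $B_1$, with $C$ independent of the fibre. Take finitely many distinct tilings in a fibre. For large $n$, their images under $\Phi^{-n}$ differ pairwise on $B_1$, and they still lie in one fibre. Thus every fibre has at most $C$ points.

The cardinality of the fibre is a Borel function on $Z$ that is invariant under $\iota(\mathbb R^d)$, so it is almost everywhere constant. The displayed integral is then an invariant probability measure, and so equals $\mu$. ∎

On the compact set $R=\{(x,y):x\sim y\}$, define a measure $m$ by
$$\int F\,dm=\int\sum_{y\sim x}F(x,y)\,d\mu(x).$$
It has mass $r$. It is invariant under the flip and under the diagonal actions of $\Phi$ and $\mathbb R^d$. Let $o(x,y)$ denote the overlap at the origin. It is defined $m$-almost everywhere and takes finitely many values on $R$.

Until the end of Section 4, the symbols $C_c$ denote the sets constructed in the next lemma, and $p_c(z)$ refers to these sets. We then prove that they are exactly the sinks of $\mathcal O$.

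**Lemma 5.** *There are pairwise disjoint finite sets $C_0,\dots,C_s$ of overlaps, each strongly connected and closed under taking children, with the following properties. The sets*
$$R_c=\{(x,y)\in R:\text{all overlaps of }(x,y)\text{ lie in }C_c\}$$
*are compact and translation invariant, and they are the ergodic components of $(R,m,\Phi)$. For almost every $x$, exactly $r_c:=m(R_c)\ge1$ tilings $y$ satisfy $(x,y)\in R_c$. The set $C_0$ consists of the coincidences, and $R_0$ is the diagonal.*

*Proof.* If $R'\subset R$ is $\Phi$-invariant, then $\#\{y:(x,y)\in R'\}$ is almost everywhere constant, by ergodicity of $\Phi$ on $X$. So $m(R')$ is an integer. Hence $R$ splits into finitely many ergodic components $R'_0,\dots,R'_s$, where $R'_0$ is the diagonal. The argument (2), applied in $L^2(m)$, shows that each restriction $m|_{R'_c}$ is translation invariant.

Let $C_c$ be the set of values that $o$ takes with positive measure on $R'_c$. By considering rational translates, we see that all overlaps of almost every pair in $R'_c$ lie in $C_c$. Since $R'_c$ is $\Phi$-invariant, $C_c$ is closed under taking children. For almost every pair in $R'_c$, the path $n\mapsto o(\Phi^nx,\Phi^ny)$ visits each element of $C_c$ infinitely often. So $C_c$ is strongly connected.

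Suppose that an overlap lies in both $C_c$ and $C_{c'}$. By the theorems of Birkhoff and Fubini, we can choose a pair $(x,y)$ containing it such that, for almost every $t$, the forward $\Phi$-orbit of $(x-t,y-t)$ equidistributes for the normalised measure $m|_{R'_c}$. Choose $(x',y')$ likewise for $c'$, and translate it so that the two copies of the overlap are in the same position.

If $t$ is interior to both tiles of this overlap, the forward orbits of $(x-t,y-t)$ and $(x'-t,y'-t)$ are asymptotic. For almost every such $t$ they therefore equidistribute for the same measure. Hence $c=c'$.

It follows that $R_c=R'_c$ up to null sets. Finally, $R_c$ is closed: every overlap of a limit of pairs in $R_c$ is a limit of overlaps from the finite set $C_c$. ∎

A pair in $R_c$ is said to have *type* $c$. Note that $\Phi R_c\subset R_c$, and that the two tilings of a pair of nonzero type share no tile.

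## 3. Stable holonomy

In this section we discard a null set that is saturated under $\sim$, under $\Phi^{\pm1}$, and under translation by the countable group generated by $\bigcup_{n\in\mathbb Z}Q^n\Xi$. We may then assume that the origin lies on no tile boundary, that every fibre has $r$ points, and that every pair in a fibre has a type.

Write $x\asymp y$ if $\Phi^nx$ and $\Phi^ny$ have the same tile at the origin for some $n\geq0$, and hence for all larger $n$. This is an equivalence relation. By Lemma 5,
$$x\sim y\ \text{ and }\ x\asymp y\quad\Longrightarrow\quad x=y.\tag{3}$$

**Lemma 6.** *For $z\in\Xi$ and almost every $x$, there is a unique tiling $S_zx$ with $S_zx\sim x+z$ and $S_zx\asymp x$. Up to null sets, the following hold.*

*(a) $S_z$ is a measure-preserving bijection. It maps fibres onto fibres and preserves types of pairs.*

*(b) $S_{Qz}\Phi=\Phi S_z$, and $S_{z+w}=S_zS_w$ whenever $z,w,z+w\in\Xi$.*

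*(c) The unitary operators $\Sigma_zf=f\circ S_z$ satisfy $\sup_{z\in\Xi}\|\Sigma_{Q^nz}f-f\|\to0$ for each $f\in L^2(\mu)$.*

*Proof.* Choose $\delta>0$ such that every tile contains a ball of radius $\delta$. For each $z\in\Xi$ there is $x\in X$ such that $x$ and $x+z$ share a tile containing $B_\delta$. Then $\Phi^nx$ and $\Phi^nx+Q^nz$ agree on $Q^nB_\delta$. By uniform continuity of $\pi$,
$$\iota(Q^nz)\to0\quad\text{uniformly in }z\in\Xi.\tag{4}$$

We claim that
$$\varepsilon_n:=\sup_{z\in\Xi}\mu\{x:\text{no }y\sim x+Q^nz\text{ contains the tile of }x\text{ at the origin}\}$$
tends to $0$. Enumerate the fibres by a Borel map $Z\to X^r$. By Lusin's theorem, translation of this map is continuous in measure. So, for each $\eta>0$, (4) shows that $x$ is $\eta$-close to some $y\sim x+Q^nz$ with probability tending to $1$, uniformly in $z$.

For small $\eta$, such a $y$ contains a translate, by a small vector $e$, of the tile of $x$ at the origin. Lemma 4 gives $e\in\Theta_2+Q^nz\subset\Theta_3$. Since $0$ is isolated in $\Theta_3$, a fixed sufficiently small $\eta$ forces $e=0$. This proves the claim.

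Now apply the claim to $\Phi^nx$. Outside a set of measure at most $\varepsilon_n$, there is $y\sim x+z$ such that $\Phi^nx$ and $\Phi^ny$ have the same tile at the origin. So $S_zx$ exists almost everywhere. By (3) it is unique, and $S_z$ is injective on fibres. Its graph is Borel. Thus $S_z$ maps almost every fibre $\pi^{-1}(\zeta)$ bijectively onto $\pi^{-1}(\zeta+\iota z)$, and it preserves $\mu$ by Lemma 4.

For $x\sim y$ and large $n$, we have $o(\Phi^nx,\Phi^ny)=o(\Phi^nS_zx,\Phi^nS_zy)$. So types are preserved, which proves (a). Part (b) follows from uniqueness.

For (c), we may assume that $f$ is continuous. By (b),
$$\|\Sigma_{Q^nz}f-f\|=\|f\circ\Phi^n\circ S_z-f\circ\Phi^n\|.$$
Choose $k$ large and $\delta'>0$ small. Outside a set whose measure is small uniformly in $z$, the tilings $\Phi^kx$ and $\Phi^kS_zx$ share a tile containing $B_{\delta'}$. Then $\Phi^nx$ and $\Phi^nS_zx$ agree on $Q^{n-k}B_{\delta'}$. Uniform continuity of $f$ gives (c). ∎

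## 4. The three spectral projections

### 4.1 A finite-dimensional algebra

A kernel $K\in L^\infty(R,m)$ acts on $L^2(\mu)$ by
$$Kf(x)=\sum_{y\sim x}K(x,y)f(y).$$
Under the identification $L^2(\mu)\cong L^2(Z;\mathbb C^r)$, these operators form the algebra $\mathcal M$ of bounded $r\times r$ matrix functions on $Z$. This is the commutant of $L^\infty(Z)$. It carries the trace $\tau(K)=\int K(x,x)\,d\mu$ and the inner product
$$(K,K')=\tau(KK'^*)=\int K\overline{K'}\,dm .$$
With $(f\otimes\bar g)(x,y)=f(x)\overline{g(y)}$, we have
$$\langle Kg,f\rangle=(K,f\otimes\bar g),\qquad \|f\otimes\bar g\|^2_{L^2(m)}\le r\|f\|_\infty^2\|g\|^2.\tag{5}$$
The functions $f\otimes\bar g$ with $f,g$ continuous span a dense subspace of $L^2(m)$. So, for bounded sequences in $\mathcal M$, weak operator convergence is the same as weak convergence in $L^2(m)$.

Let $Jf=f\circ\Phi$, and let $\mathcal A$ be the $*$-algebra of elements of $\mathcal M$ that commute with $J$. These are the $\Phi$-invariant kernels, that is, the kernels with a constant value $\kappa_c$ on each $R_c$. By Lemmas 5 and 6, they commute with all $U_t$ and all $\Sigma_z$.

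We use the coordinates $\ell(K)=(r_c\kappa_c)_c$ on $\mathcal A$. Then
$$(K,K')=\sum_c\ell_c(K)\overline{\ell_c(K')}/r_c,\qquad \ell(I)=e_0.\tag{6}$$
Let $E$ be the orthogonal projection of $L^2(m)$ onto $\mathcal A$. Since $\mathcal A$ is a $*$-algebra, $E(KG)=K\,E(G)$ for $K\in\mathcal A$ and $G\in\mathcal M$.

Multiplication by a character of $Z$ translates spectral measures, and $J$ transforms them by an invertible linear map. Both operations preserve the three Lebesgue types. The characters generate $L^\infty(Z)$, so
$$P_{\rm pp},\,P_{\rm sc},\,P_{\rm ac}\in\mathcal A.$$
By (F3), $P_{\rm pp}$ is the conditional expectation onto $Z$. Its kernel is therefore the constant $1/r$.

For $z\in\Xi$, put
$$G_z=\Sigma_z^{-1}U_z,\qquad M_z=E(G_z).$$
Since $G_zf(x)=f(S_z^{-1}x+z)$, the operator $G_z$ acts by a permutation of each fibre. In particular, $G_z\in\mathcal M$.

**Lemma 7.** *One has $\ell(M_z)=p(z)$. The Cesàro means of both $(G_{Q^kz})_k$ and $(U_{Q^kz})_k$ converge weakly to $M_z$.*

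*Proof.* We have
$$\ell_c(M_z)=\int_{R_c}G_z\,dm=\mu\{x:(S_zx,x+z)\in R_c\}.$$
For almost every $x$ and all large $n$,
$$o(\Phi^nx,\Phi^nx+Q^nz)=o(\Phi^nS_zx,\Phi^n(x+z)),\tag{7}$$
and this overlap lies in $C_c$, where $c$ is the type of $(S_zx,x+z)$. Dominated convergence and the $\Phi$-invariance of $\mu$ give $\ell_c(M_z)=p_c(z)$.

By Lemma 6(b), $G_{Q^kz}=J^{-k}G_zJ^k$. The mean ergodic theorem on $(R,m,\Phi)$ gives the first limit. The second follows from $U_{Q^kz}=\Sigma_{Q^kz}G_{Q^kz}$ and Lemma 6(c). ∎

**Lemma 8.** *The space $\mathcal V=\operatorname{span}_{\mathbb C}\{M_z:z\in\Xi^*\}$ is a commutative $*$-algebra, and it contains $P_{\rm pp}$. For $z,w\in\Xi^*$, one has $z+Q^kw\in\Xi^*$ for all large $k$, and*
$$M_zM_w=\text{the Cesàro limit of }M_{z+Q^kw}\text{ as }k\to\infty.\tag{8}$$
*The common fixed space of the $M_z$, $z\in\Xi^*$, is the range of $P_{\rm pp}$.*

*Proof.* By Lemma 7, $M_z^*=M_{-z}$ and the $M_z$ commute.

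By primitivity, for large $k$ every patch $\Phi^k(j,u)$ contains two tiles of the same type that differ by $z$. Apply $\Phi^k$ to two tiles of the same type that differ by $w$. This shows that $z+Q^kw\in\Xi$, and this vector is nonzero for large $k$. By Lemma 6(b),
$$G_{z+Q^kw}=\Sigma_z^{-1}G_{Q^kw}U_z .$$
The Cesàro means of these operators converge weakly to $\Sigma_z^{-1}M_wU_z=M_wG_z$. Applying $E$ gives (8). Since $\mathcal V$ is finite-dimensional, it is closed under products.

Thus $\mathcal V$ is spanned by mutually orthogonal projections. The projection $P$ onto the common fixed space of the $M_z$ is a sum of some of them, so $P\in\mathcal V$. Each $G_z$ fixes the functions of $\pi(x)$, so Lemma 7 gives $P\ge P_{\rm pp}$.

Conversely,
$$(G_zP,P)=\tau(G_zP)=\tau(M_zP)=\tau(P),$$
while $G_zP$ and $P$ both have squared norm $\tau(P)$ in $L^2(m)$. Hence $G_zP=P$, that is, $U_zP=\Sigma_zP$.

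For $f=Pf$, Lemma 6(c) now gives $\sup_{z\in\Xi}\|U_{Q^nz}f-f\|\to0$. Each $Q^n\Xi$ is relatively dense, so the translation orbit of $f$ is totally bounded. Therefore $f$ lies in the pure point subspace, and $P=P_{\rm pp}$. ∎

### 4.2 Absolute continuity

**Proposition 9.** *Let $P\in\mathcal A$ be an orthogonal projection with $\tau(PM_z)=0$ for all $z\in\Xi^*$. Then $P\le P_{\rm ac}$.*

*Proof.* Since $P$ commutes with translations, it is enough to show that every $g=Pg$ with singular spectral measure is zero.

Fix $n\ge0$ and a tiling $x_0$ with $0\in\Lambda_1(x_0)$. The set $D=Q^n\Lambda_1(x_0)$ is relatively dense and uniformly discrete, and $D\subset D-D\subset Q^n\Xi\subset\Xi$. For $w,w'\in D$, Lemma 6(b) gives
$$G_wG_{w'}^*=\Sigma_{w'}^{-1}G_{w-w'}\Sigma_{w'}.$$
Conjugation by $\Sigma_{w'}$ preserves $\tau$ and fixes $P$. Hence
$$(PG_w,PG_{w'})=\tau(PG_{w-w'})=\tau(PM_{w-w'}).$$
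So the kernels $PG_w$, for $w\in D$, are pairwise orthogonal in $L^2(m)$ and have norm at most $1$.

Let $f$ be bounded and let $u\in\mathbb R^d$. By (5),
$$(PG_w,f\otimes\overline{U_ug})=\langle U_{w+u}g,\Sigma_wf\rangle .$$
Bessel's inequality therefore gives
$$\sum_{w\in D}|\langle U_{w+u}g,\Sigma_wf\rangle|^2\le C:=r\|f\|_\infty^2\|g\|^2 .$$
Integrating over $u\in B_{2\rho}$, we obtain
$$\sum_{w\in D\cap B_\rho}\int_{B_\rho}|\langle U_tg,\Sigma_wf\rangle|^2\,dt\le C\operatorname{vol}B_{2\rho}.$$
For large $\rho$, the number of terms is at least a fixed positive multiple of $\operatorname{vol}B_{2\rho}$. So there are $w_\rho\in D$ and a constant $C'$, independent of $\rho$, with
$$\int_{B_\rho}|\langle U_tg,\Sigma_{w_\rho}f\rangle|^2\,dt\le C'.$$

Let $f_n$ be a weak limit of $\Sigma_{w_\rho}f$ along a sequence $\rho\to\infty$. By Fatou's lemma, $t\mapsto\langle U_tg,f_n\rangle$ belongs to $L^2(\mathbb R^d)$. By Plancherel's theorem, the complex spectral measure of the pair $(g,f_n)$ is absolutely continuous. It is also absolutely continuous with respect to the spectral measure of $g$, which is singular. So it vanishes, and $\langle g,f_n\rangle=0$.

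Finally, Lemma 6(c) gives
$$\|f_n-f\|\le\sup_{z\in\Xi}\|\Sigma_{Q^nz}f-f\|\longrightarrow0 .$$
Thus $\langle g,f\rangle=0$ for every bounded $f$, and $g=0$. ∎

### 4.3 Proof of Theorem 2(a)–(c)

Let $P_{\mathcal V}$ be the unit of the algebra $\mathcal V$. Then $I-P_{\mathcal V}\in\mathcal A$ is the projection onto $\bigcap_{z\in\Xi^*}\ker M_z$. By Proposition 9, every vector in this space has an absolutely continuous spectral measure.

If $f$ has an absolutely continuous spectral measure, then $\langle U_tf,f\rangle\to0$ by the Riemann–Lebesgue lemma. If $\langle U_tf,f\rangle\to0$, then $U_tf\to0$ weakly, as one sees by testing against the translates of $f$. Lemma 7 then gives $M_zf=0$ for all $z\in\Xi^*$.

These three implications prove (c), and they show that $P_{\rm ac}=I-P_{\mathcal V}$.

For $K\in\mathcal V$, we have $(I-P_{\mathcal V},K)=\tau((I-P_{\mathcal V})K^*)=0$. So $P_{\mathcal V}$ is the orthogonal projection of $I$ onto $\mathcal V$. By (6) and Lemma 7, $\ell(P_{\mathcal V})=b$. Together with $P_{\rm sc}=P_{\mathcal V}-P_{\rm pp}$, this proves (a).

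Next, $P_{\rm ac}=0$ exactly when $I\in\mathcal V$, that is, when $e_0\in V$. Also, $P_{\rm sc}=0$ exactly when $P_{\rm pp}$ is the unit of $\mathcal V$. Since $M_zP_{\rm pp}=P_{\rm pp}$, this happens exactly when $\dim\mathcal V=1$. This proves (b).

It remains to identify the $C_c$ with the sinks of $\mathcal O$. The kernel of $P_{\rm pp}\in\mathcal V$ is nonzero on each $R_c$, so $p_c(z)>0$ for some $z\in\Xi^*$. Hence $C_c$ meets $\mathcal O$. Being strongly connected and closed under taking children, it is a sink of $\mathcal O$.

Conversely, let $C$ be a sink of $\mathcal O$. For some $z\in\Xi$, the condition $o(x,x+z)\in C$ holds on a nonempty open set of $x$, which has positive measure. All descendants of these overlaps stay in $C$. By (7), $C$ meets some $C_c$, and therefore equals it. ∎

## 5. Proof of Theorem 1

### 5.1 Parts (a)–(c)

We must pass from almost every tiling to every tiling. Let $Y$ be the set of all $\mathbf y=(y_1,\dots,y_r)\in X^r$ such that
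$$(y_1,y_a)\in R_{c(a)}\ \text{ for all }a,\qquad (y_a,y_{a'})\in R_1\cup\dots\cup R_s\ \text{ for }a\ne a'.$$
By Lemma 5, $Y$ is nonempty, compact and translation invariant. By minimality, $\mathbf y\mapsto y_1$ maps $Y$ onto $X$. Given $x$, we take any $\mathbf y\in Y$ with $y_1=x$.

No two of the $y_a$ share a tile. By Lemma 4, $\bigcup_a\Lambda(y_a)$ is a Meyer set. Since $\sum_\alpha\kappa_c^\alpha=\delta_{c,0}$, part (a) follows.

For (b), we use a standard criterion [LS, §2]. The measure $[\xi,\xi']$ exists if and only if the following means exist for all $\varphi,\psi\in C_c(\mathbb R^d)$, and then
$$([\xi,\xi']*\widetilde\varphi*\psi)(t)=\lim_n\frac1{\operatorname{vol}A_n}\int_{A_n}\overline{(\varphi*\xi)(u)}\,(\psi*\xi')(u+t)\,du.\tag{9}$$

Define continuous functions on $X$ and on $Y$ by
$$f_{i,\varphi}(x)=\sum_{u\in\Lambda_i(x)}\varphi(-u),\qquad F^\alpha_{i,\varphi}(\mathbf y)=\sum_a\kappa^\alpha_{c(a)}f_{i,\varphi}(y_a).$$
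Then $(\varphi*\omega_i^\alpha)(u)=F^\alpha_{i,\varphi}(\mathbf y-u)$.

Take any invariant probability measure on $Y$. Its first marginal is $\mu$. So, almost surely, the $r$ distinct tilings $y_a$ exhaust the fibre of $y_1$. By Theorem 2(a),
$$F^\alpha_{i,\varphi}(\mathbf y)=(P_\alpha f_{i,\varphi})(y_1)\quad\text{almost surely.}$$
Thus the continuous function $\overline{F^\alpha_{i,\varphi}(\mathbf y)}\,F^\beta_{j,\psi}(\mathbf y-t)$ has the same integral for all invariant probability measures on $Y$.

Every weak limit of van Hove orbit averages is such a measure. So the averages of this function converge at every $\mathbf y\in Y$, along every van Hove sequence. By (9), $[\omega_i^\alpha,\omega_j^\beta]$ exists, and
$$([\omega_i^\alpha,\omega_j^\beta]*\widetilde\varphi*\psi)(t)=\langle U_{-t}P_\beta f_{j,\psi},\,P_\alpha f_{i,\varphi}\rangle .\tag{10}$$
This vanishes for $\alpha\neq\beta$.

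By polarisation, all these correlation measures are linear combinations of positive definite measures, so they are Fourier transformable. Write $U_{-t}=\int e^{2\pi ik\cdot t}\,\mathsf E(dk)$. Then (10) and its sum over $\alpha,\beta$ give
$$\overline{\widehat\varphi}\,\widehat\psi\;\widehat{[\omega_i^\alpha,\omega_j^\alpha]}=\langle\mathsf E(\cdot)P_\alpha f_{j,\psi},f_{i,\varphi}\rangle,\qquad \overline{\widehat\varphi}\,\widehat\psi\;\widehat{\gamma_{ij}}=\langle\mathsf E(\cdot)f_{j,\psi},f_{i,\varphi}\rangle .$$
The first measure is the $\alpha$-part of the second. Since $\varphi$ and $\psi$ are arbitrary, (b) follows.

For (c), note that the sets $\Lambda_i(y_a)$ are pairwise disjoint and have equal densities. The approximants of $[\omega_i^\alpha,\omega_i^\alpha]$ are supported in the uniformly discrete set $\Theta_2$, so their masses at $0$ converge. Hence
$$\frac{[\omega_i^\alpha,\omega_i^\alpha](\{0\})}{\operatorname{dens}\Lambda_i(x)}=\sum_c r_c(\kappa_c^\alpha)^2=(P_\alpha,P_\alpha)=\tau(P_\alpha)=\kappa_0^\alpha .$$
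On almost every fibre, $P_\alpha$ is a projection matrix of trace $r\kappa_0^\alpha$. So this number is the rank of that matrix, which proves (c).

### 5.2 Part (d)

Translate $\mathbf y$ so that $0\in\Lambda(y_1)$. Then $\Gamma=\bigcup_a\Lambda_i(y_a)$ lies in $\Theta_2$, and $\omega_i^{\rm pp}=\frac1r\delta_\Gamma$.

By (F5), there is a cut and project scheme with internal group $H_0$ and star map $u\mapsto u^\circ$, defined on a group $L\supset\Theta_2$, such that the image of $\Theta_2$ is relatively compact. We refine it by putting
$$u^\star=(u^\circ,\iota u),\qquad H=\overline{L^\star}\subset H_0\times Z.$$
Since $Z$ is compact, $\mathcal L=\{(u,u^\star):u\in L\}$ is a lattice in $\mathbb R^d\times H$. Write $\curlywedge(W)=\{u\in L:u^\star\in W\}$, and write $h_Z$ for the $Z$-coordinate of $h\in H$.

Let $W'=\overline{\Gamma^\star}$, which is compact. Let $O$ be the largest open subset of $H$ with $\curlywedge(O)\subset\Gamma$. Then $O\subset W'$, and
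$$\curlywedge(O)\subset\Gamma\subset\curlywedge(W').$$
We show that $W'\setminus O$ is a Haar null set.

Take a relatively compact open set $O'\supset W'$. Choose $\delta>0$ such that distinct points of $\curlywedge(O')$ are more than $3\delta$ apart. Choose a continuous $\varphi$ supported in $B_{2\delta}$ with $\varphi=1$ on $B_\delta$, and put $F=rF^{\rm pp}_{i,\varphi}$. Then
$$F(\mathbf y-u+t)=1_\Gamma(u)\qquad\text{for }u\in\curlywedge(O')\text{ and }|t|<\delta.\tag{11}$$

The homomorphism $(t,h)\mapsto\iota t-h_Z$ vanishes on $\mathcal L$ and has dense range. It therefore induces a surjection of compact groups $(\mathbb R^d\times H)/\mathcal L\to Z$, which carries Haar measure to Haar measure. By Fubini's theorem, we can fix $t$ with $|t|<\delta$ such that, for almost every $h\in O'$, the fibre of $\pi$ over
$$\zeta(h)=\pi(y_1)+\iota t-h_Z$$
has exactly $r$ points.

For such an $h$, all tuples of $Y$ over $\zeta(h)$ enumerate the same fibre. The function $F$ is symmetric, so it takes a single value on these tuples. By compactness of $Y$, it varies by less than $1$ on the tuples over a neighbourhood of $\zeta(h)$.

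The tuple $\mathbf y-u+t$ lies over $\zeta(u^\star)$. So (11) shows that $1_\Gamma(u)$ is constant for $u^\star$ near $h$. If $h\in W'$, this constant is $1$, and then $h\in O$. Hence $W'\setminus O$ is null.

Put $W=\overline O$. This set is compact and is the closure of its interior. Its boundary lies in $W'\setminus O$, so it is null. The sets $\Gamma$ and $\curlywedge(W)$ differ only within $\curlywedge(W'\setminus O)$. A compact null window gives a set of density zero [HR, Prop. 3.4]. This proves (d).

### 5.3 Part (e)

We use the Hilbert space construction of [LS]. Fix a free ultrafilter $\mathfrak u$ on $\mathbb N$. On bounded uniformly continuous functions, consider the semi-inner product
$$\lim_{n\to\mathfrak u}\frac1{\operatorname{vol}A_n}\int_{A_n}F\,\overline{F'}.\tag{12}$$
Translations act on the associated Hilbert space by a strongly continuous unitary representation. By (9), if $\xi$ has diffraction of type $\alpha$, then $\varphi*\xi$ lies in the spectral subspace of type $\alpha$.

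Suppose that $\delta_{\Lambda_i(x)}=\sum_\alpha\xi^\alpha$ is another splitting. The decomposition of a vector into its three spectral parts is unique, so $\varphi*(\xi^\alpha-\omega_i^\alpha)$ has norm zero. This holds for every $\varphi$ and every $\mathfrak u$. By (9), $\xi^\alpha-\omega_i^\alpha$ has zero autocorrelation. ∎

## 6. The algorithm: proof of Theorem 2(d)

All computations take place in the field of real algebraic numbers. For a matrix $A$ and a vector $v$ over this field, the limit or Cesàro limit of $A^nv$, when it exists, can be computed exactly by linear algebra.

**Constants.** Choose a Euclidean norm with $|Q^{-1}v|\le\theta|v|$ for some $\theta<1$. Let $\Delta$ bound the norms of the digits. From a power of the inflation in which every inflated tile contains a tile of type $1$, compute $\beta$ with $Q\Xi+B_\beta=\mathbb R^d$.

Encode a pair of tiles $(i,u),(j,u+v)$ by $(i,j,v)$. Choose $\rho\ge\beta$ such that all overlaps have $|v|\le\rho$ and
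$$\theta(\rho+\beta+2\Delta)\le\rho.\tag{13}$$

**Step 1: pair frequencies.** Let $\nu_{ij}(v)$ be the frequency per unit volume of $(i,j,v)$ within a tiling. It is positive exactly when the pair occurs.

By (13), the parent of a pair with $|v|\le\rho$ again satisfies this bound. So a finite search among the descendants of $(1,1,0)$ finds all such pairs that occur. Their numbers in $\Phi^n(1,0)$ are given by the $n$th power of an integer matrix. Dividing by $q^n\operatorname{vol}T_1$ and taking the limit gives their frequencies. By enlarging $\rho$, we can compute all frequencies in any bounded range.

Counting parents gives the renormalisation equation of [BGM]:
$$\nu_{ij}(v)=\frac1q\sum_{k,l}\ \sum_{a\in D_{ik}}\ \sum_{a'\in D_{jl}}\nu_{kl}\big(Q^{-1}(v+a-a')\big).\tag{14}$$

**Step 2: a finite set of test vectors.** For $z\in\mathbb R^d$, let $\Omega(z)$ be the finitely supported function
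$$(i,j,v)\longmapsto\nu_{ij}(v-z),\qquad |v|\le\rho.$$
It records the frequencies of nearby pairs of tiles from $x$ and $x+z$. It has three properties.

1. By (13) and (14), $\Omega(Qz+e)=L_e\Omega(z)$ for $|e|\le\beta$. Here $L_e$ is an explicit linear map with nonnegative coefficients. In particular, the support of $\Omega(Qz+e)$ depends only on $e$ and on the support of $\Omega(z)$.
2. The support of $\Omega(z)$ determines whether $z\in\Xi^*$. Indeed, it contains a coincidence exactly when $z\in\Xi$. By aperiodicity, it contains an overlap that is not a coincidence exactly when $z\ne0$.
3. For $z\in\Xi$, all the supports lie in the finite set of triples with $v\in\Theta_2\cap B_\rho$.

Define finite computable sets
$$\Xi_0=\Xi^*\cap B_\rho,\qquad \Xi_{n+1}=\Xi_n\cup\big(\Xi^*\cap(Q\Xi_n+B_\beta)\big).$$
They exhaust $\Xi^*$. Indeed, every $z\in\Xi$ with $|z|>\rho$ can be written as $Qz'+e$ with $z'\in\Xi^*$, $|e|\le\beta$ and $|z'|<|z|$.

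For each possible support $\sigma$, let $\mathcal E_n(\sigma)$ be the span of those $\Omega(z)$, $z\in\Xi_n$, whose support is $\sigma$. By property 3, there is a first $n$ with $\mathcal E_{n+1}(\sigma)=\mathcal E_n(\sigma)$ for all $\sigma$. We claim that the spaces do not grow after this stage.

Let $z=Qz'+e\in\Xi_{n+2}$, with $z'\in\Xi_{n+1}$ and $|e|\le\beta$. Write $\Omega(z')=\sum_k\lambda_k\Omega(z_k)$, where $z_k\in\Xi_n$ and each $\Omega(z_k)$ has the same support as $\Omega(z')$. By properties 1 and 2, each $Qz_k+e$ lies in $\Xi_{n+1}$, and $\Omega(Qz_k+e)$ has the same support as $\Omega(z)$. Moreover,
$$\Omega(z)=\sum_k\lambda_k\Omega(Qz_k+e).$$
The claim follows by induction.

Put $\Xi'=\Xi_n$. The vectors $\Omega(z)$ with $z\in\Xi'$ span $\mathcal E=\operatorname{span}\Omega(\Xi^*)$. The overlaps in their supports, together with the coincidences, are the vertices of $\mathcal O$. So we obtain $\mathcal O$ and its sinks.

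**Step 3: the space $V$.** Let $\operatorname{vol}(o)$ be the volume of the intersection of the two tiles of an overlap $o$. It is computable for polyhedral tiles. By unique ergodicity,
$$p_c(z)=\lim_{n\to\infty}\sum_{o\in C_c}\operatorname{vol}(o)\,\big(L_0^n\Omega(z)\big)(o).$$
So $p(z)$ is a computable linear function of $\Omega(z)\in\mathcal E$, and $V=\operatorname{span}p(\Xi')$. This already decides both criteria of Theorem 2(b).

**Step 4: the numbers $r_c$.** Keep $\Xi'$, and repeat the construction with $\beta\ge\max_{z\in\Xi'}|z|$. For $z,w\in\Xi'$, we then have
$$\Omega(z+Q^kw)=L_zL_0^{k-1}\Omega(w).$$
So (8) computes $\ell(M_zM_w)$. This gives the multiplication table of $\mathcal V$ in the coordinates $\ell$.

We claim that $P_{\rm pp}$ is the only solution $K\in\mathcal V$ of the linear system
$$M_zK=K\quad(z\in\Xi'),\qquad \sum_c\ell_c(K)=1.$$
It is a solution by Lemma 8. Conversely, every $M_w$ with $w\in\Xi^*$ is a linear combination of the $M_z$, $z\in\Xi'$. The coefficients sum to $1$, because each $p(z)$ is a probability vector. So any solution satisfies $M_wK=K$ for all $w\in\Xi^*$. By Lemma 8,
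$$K=P_{\rm pp}K=KP_{\rm pp}=\Big(\sum_c\ell_c(K)\Big)P_{\rm pp}=P_{\rm pp}.$$

Solving the system gives $\ell(P_{\rm pp})=(r_c/r)_c$. Since $r_0=1$, this determines $r$ and all $r_c$, and hence the weights (1). ∎

## 7. Examples and the failure in general

### 7.1 Two classical cases

For the Thue–Morse substitution, $r=2$, $p(1)=(\frac13,\frac23)$ and $p(3)=(\frac23,\frac13)$. So $V=\mathbb R^2$, $\kappa^{\rm sc}=(\frac12,-\frac12)$ and $\kappa^{\rm ac}=0$. This is the splitting found in [BS].

For the four-letter Rudin–Shapiro substitution, $r=2$ and $p(z)=(\frac12,\frac12)$ for all $z\in\Xi^*$. So $\kappa^{\rm sc}=0$ and $\kappa^{\rm ac}=(\frac12,-\frac12)$.

### 7.2 The choice of cut and project scheme

Whenever the conclusion of [BS, Thm. 5.1] holds, the argument of Section 5.3 shows that its model set term agrees with $\omega_i^{\rm pp}$ off a set of density zero. Its coefficients then all equal $1/r$.

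That theorem uses the Minkowski embedding of the module spanned by the points. This scheme is not always fine enough, which is one reason for the refinement in Section 5.2. Consider
$$a_e\mapsto a_e\,b_{e+1}\,a_e,\qquad b_e\mapsto a_e\qquad(e\in\mathbb Z/2\mathbb Z),$$
with tile lengths $1+\sqrt2$ and $1$. It is primitive and aperiodic, and its multiplier $1+\sqrt2$ is a PV unit. Its fixed point with seed $a_1|a_0$ is the silver mean chain with alternating colours, and its points span $\mathbb Z[\sqrt2]$.

Let $\Lambda_a$ be the set of $a$-positions of the uncoloured chain, which is a regular model set. Then $\Lambda_{a_0}=\Lambda_a\cap\sqrt2\,\mathbb Z[\sqrt2]$ is also a regular model set, so it has pure point diffraction. But the window equations are symmetric in the colours, so $a_0$ and $a_1$ have the same Minkowski window.

The remainder defined in [BS] therefore has weights $\pm\frac12$ on $\Lambda_a$, up to density zero, and its autocorrelation is nonzero. So the statement there needs an extra hypothesis that excludes such colourings. Theorem 1 covers this example, with $r=1$.

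### 7.3 Proof of Proposition 3

By [WW], there is a singular probability measure $\sigma$ on the circle with $\widehat\sigma(n)=O(|n|^{-1/3})$. We may take it to be symmetric. Let $(g_n)$ be the centred stationary real Gaussian process with covariance $\widehat\sigma$. It is ergodic because $\sigma$ has no atoms. Put $\Lambda=\{n:g_n>0\}$, and write
$$1_\Lambda(n)=a_n+a'_n,\qquad a_n=\frac12+\frac{g_n}{\sqrt{2\pi}}.$$
The arcsine formula for Gaussian signs gives
$$\mathbb E\,a_0a_n=\frac14+\frac{\widehat\sigma(n)}{2\pi},\qquad \mathbb E\,a'_0a'_n=\frac{\arcsin\widehat\sigma(n)-\widehat\sigma(n)}{2\pi}=O(|n|^{-1}).$$
So $(a_n)$ has a singular spectral measure. The correlations of $(a'_n)$ are square summable, so its spectral measure is absolutely continuous.

Almost surely, the following three statements hold.

1. The empirical correlations of both sequences converge to these expectations.
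2. One has $g_n^2=o(|n|)$.
3. For every $C$, the set $\{n:|a_n|>C\}$ has positive density.

Fix such a realisation, and a nonzero continuous $\varphi$ supported in $(-\frac12,\frac12)$. Put
$$F=\sum_na_n\varphi(\cdot-n),\qquad F'=\sum_na'_n\varphi(\cdot-n).$$
Adjoin the translates of $F$ and $F'$ to the space with semi-inner product (12), where $A_n=[-n,n]$. By statements 1 and 2, translations still act isometrically and strongly continuously. The vector $F$ has a singular spectral measure, and $F'$ has an absolutely continuous one. So $F$ is the singular part of $\varphi*\delta_\Lambda=F+F'$.

Suppose that $\delta_\Lambda=\xi^{\rm pp}+\xi^{\rm sc}+\xi^{\rm ac}$ were a splitting into translation-bounded measures of the three types. Then $F$ would be at distance zero from the bounded function $\varphi*(\xi^{\rm pp}+\xi^{\rm sc})$. This contradicts statement 3. ∎
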